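\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\w}{\wedge}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\textnormal{x}}
\newcommand{\SP}{\textnormal{Sp}_3\C}
\newcommand{\tp}{^{\top}}

\begin{document}

\title{Maximally deformable Legendrian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian surface, projective deformation, 3-web}
\subjclass[2020]{53A20}

\begin{abstract}
Wang proved that the nondegenerate Legendrian surfaces in $\PP^5$ with a
three parameter family of $\Psi$-deformations form two classes, which depend
on one function of one variable and on four constants respectively. We give a
short self-contained proof that can be checked by hand. In a suitable frame,
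a $\Psi$-deformation adds one and the same function to two structure
coefficients. There are three parameters exactly when the asymptotic web is
flat and the remaining coefficient is an affine function of one flat
coordinate. The structure equation then separates into two ordinary
differential equations, which display both classes and their moduli.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
Let $\varpi$ be a symplectic form on $\C^6$. A holomorphic immersion
$\x=[e_0]:M\to\PP^5$ of a surface is \emph{Legendrian} if
$\varpi(e_0,de_0)=0$. Its second fundamental form is a cubic differential
$\Phi$. The surface is \emph{nondegenerate} if $\Phi$ has three distinct null
directions at every point, and these directions then define the
\emph{asymptotic 3-web}. For the algebraic geometry of Legendrian varieties,
see \cite{LM}.

Following Fubini, Cartan studied the projective deformations of a surface in
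$\PP^3$, and found the non-ruled surfaces for which they depend on the largest
possible number of parameters, namely three, \cite{Ca}. Wang posed the
corresponding problem for Legendrian surfaces under the symplectic group
$\SP\subset\textnormal{SL}_6\C$, \cite{W}. He defined a fourth order cubic
differential $\Psi$, and called a deformation that preserves $\Phi$ and $\Psi$
a \emph{$\Psi$-deformation}. His main theorem, \cite[Section 4.2]{W},
classifies the surfaces with the maximum number of such deformations. The
proof, which is the only one we know of, reduces one moving frame for the
surface and another for the deformation, prolongs several overdetermined
systems in nine structure coefficients, and appeals to the Cartan--K\"ahler
theorem.

Our aim is to obtain this theorem from three scalar equations by one
subtraction, one cross differentiation, and a separation of variables.

\medskip
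\textbf{Main results.}

1. A nondegenerate Legendrian surface is described by its web and three
functions $a,b,c$ subject to three equations, Proposition \ref{structure}.

2. Its $\Psi$-deformations depend on at most three parameters. The bound is
attained exactly when the web is flat and $b=\lambda s+\mu$ in flat
coordinates $(s,t)$, for constants $\lambda,\mu$, Proposition \ref{criterion}.
All such surfaces are given by two uncoupled ordinary differential equations,
Proposition \ref{normalform}.

3. The cases $b\equiv0$ and $b\not\equiv0$ are Wang's $D_0$-surfaces and
$D$-surfaces. Their general members depend on one function of one variable and
on four constants respectively, Theorem \ref{main}.

\medskip
Let us indicate what is borrowed. The definitions, the normalization
$\Omega=\frac13\omega_{00}I$ below, and the plan of deriving one integrability
condition from a closed system for the deformation come from \cite{W}; no
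result of that paper is assumed. To treat deformations as different solutions
of three Gauss--Codazzi equations is the classical method for surfaces in
$\PP^3$, for which we refer to Ferapontov's survey \cite[Sections 2--4]{Fe}.
The simplification here comes from two choices: a coframe suited to the
foliation that $\Psi$ singles out, and a frame in which the block $\eta$ of the
Maurer--Cartan form is diagonal.

Section \ref{sec2} derives the three equations. Section \ref{sec3} proves the
classification, including the comparison with the relations by which
$D$-surfaces are defined in \cite{W}. Section \ref{sec4} contains examples and
is not needed for the proof.

Everything is local and holomorphic, and domains are connected. Besides the
basic theory of ordinary differential equations and invariance of domain, we
use one standard fact, \cite{Gr}: a 1-form $\phi$ with values in the Lie
algebra of a matrix group is locally of the form $F^{-1}dF$ if and only if
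$d\phi+\phi\w\phi=0$, and the group valued map $F$ is then unique up to a
constant left factor.

\section{Legendrian surface}\label{sec2}
In this section we attach a frame to a nondegenerate Legendrian surface,
reduce its Maurer--Cartan equation to three scalar equations, and compute
$\Psi$.

The definition of $\Psi$ involves an ordering of the asymptotic foliations,
which we fix throughout. A \emph{web coframe} is a coframe $(\sigma,\tau)$ in
which they are $\sigma+\tau=0$, $\sigma-\tau=0$, $\sigma=0$, in this order. It
is unique up to a common factor. Define a 1-form $\rho$ and a function $k$ by
\begin{equation}\label{web}
d\sigma=2\rho\w\sigma,\qquad d\tau=2\rho\w\tau,\qquad d\rho=k\,\sigma\w\tau .
\end{equation}
The curvature of the web is $2\,d\rho$, so the web is \emph{flat} when $k=0$.
Multiplying the coframe by $h^2$ adds $dh/h$ to $\rho$. A flat web therefore
has \emph{flat coordinates} $(s,t)$, for which $\sigma=ds$, $\tau=dt$,
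$\rho=0$. They are unique up to
\begin{equation}\label{affine}
(s,t)\mapsto(\varepsilon s+s_0,\ \varepsilon t+t_0),\qquad \varepsilon\ne0 .
\end{equation}

\subsection{Normal frame}\label{sec21}
The span of $e_0$ and its first derivatives is Lagrangian. Take a basis
$e_0,e_1,e_2$ of it, and complete it to a symplectic frame
$F=(e_0;e_1,e_2;f_1,f_2;f_0)$, with $\varpi(e_i,f_j)=\delta_{ij}$ and
$\varpi(f_i,f_j)=0$. Then $dF=F\phi$, where, in blocks of sizes $1,2,2,1$,
\begin{equation}\label{phi}
\phi=\begin{pmatrix}
\omega_{00}&\alpha&\beta\tp&\gamma\\
\omega&\Omega&\eta&\beta\\
0&\theta&-\Omega\tp&-\alpha\tp\\
0&0&-\omega\tp&-\omega_{00}
\end{pmatrix},\qquad \theta\tp=\theta,\quad\eta\tp=\eta .
\end{equation}
The cubic differential is $\Phi=\omega\tp\theta\,\omega=\varpi(de_0,d^2e_0)$.
It depends only on $e_0$, and is multiplied by $h^2$ when $e_0$ is multiplied
by $h$. The Maurer--Cartan equation gives $\theta\w\omega=0$, so by Cartan's
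lemma $6\theta$ is the Hessian matrix of $\Phi$ as a polynomial in $\omega$.

\begin{lemma}\label{frame}
Given a web coframe, there is a frame, unique up to sign, such that
\begin{gather}
\omega=\begin{pmatrix}\sigma\\ \tau\end{pmatrix},\qquad
\theta=\begin{pmatrix}3\sigma&-\tau\\-\tau&-\sigma\end{pmatrix},\qquad
\omega_{00}=3\rho,\qquad \Omega=\rho I,\label{norm1}\\
\eta_{12}=0,\qquad \beta_1\w\tau=0.\label{norm2}
\end{gather}
\end{lemma}

\begin{proof}
Scale $e_0$ so that $\Phi=3\sigma(\sigma^2-\tau^2)$, which fixes it up to
sign, and define $e_1,e_2$ by $de_0=3\rho\,e_0+\sigma e_1+\tau e_2$. This is
equivalent to the first three conditions. The remaining changes of frame are
composed of the following three, where $i,j\in\{1,2\}$, repeated indices are
summed, and $S$ is symmetric:
\begin{equation}\label{gauge}
\begin{aligned}
&f_j\mapsto f_j+S_{ij}e_i: &&\Omega\mapsto\Omega-S\theta,\\
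&f_j\mapsto f_j+q_je_0,\quad f_0\mapsto f_0+q_ie_i:\quad
 &&\eta\mapsto\eta+q\,\omega\tp+\omega\,q\tp,\\
&f_0\mapsto f_0+re_0: &&\beta\mapsto\beta+r\omega .
\end{aligned}
\end{equation}
Each leaves unchanged the blocks displayed in the lines above it.

Put $N=\Omega-\rho I$. Since $(S\theta)_{12}=-S_{12}\sigma-S_{11}\tau$ and
$(S\theta)_{21}=3S_{12}\sigma-S_{22}\tau$, exactly one $S$ makes $N_{12}=0$
and $N_{21}=n_2\sigma$ for some function $n_2$. By \eqref{web}, the
Maurer--Cartan equations for $d\omega$ and $d\theta$ say that $N\w\omega=0$
and that $\theta\w N$ is skew symmetric. The former gives $N_{11}=n_1\sigma$
and $N_{22}=n_3\tau$. Then
\[
\theta\w N=\begin{pmatrix}n_2&0\\ n_1&-n_3\end{pmatrix}\sigma\w\tau ,
\]
and the latter gives $N=0$. Finally, \eqref{norm2} holds for exactly one
choice of $q$ and then of $r$.
\end{proof}

We call this the \emph{normal frame}. If the coframe is multiplied by $h^2$,
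the four blocks of $F$ are multiplied by $h^3,h,h^{-1},h^{-3}$, and hence
$\eta$ by $h^{-2}$.

\subsection{Structure equation}\label{sec22}
For a function or form of weight $w$, put $D=d+2w\rho\,\w$. Assign the weights
$-1$ to $\sigma,\tau$; $1$ to $\alpha,\eta$; $2$ to $\beta,k$; and $3$ to
$\gamma$, and let weights add in products. For a function $f$ of weight $w$,
write $Df=f_s\sigma+f_t\tau$. Then $f_s,f_t$ have weight $w+1$, and in flat
coordinates they are the partial derivatives. From \eqref{web},
\begin{equation}\label{comm}
D(f\sigma+g\tau)=(g_s-f_t)\,\sigma\w\tau,\qquad f_{ts}=f_{st}+2wkf,
\end{equation}
where $f_{ts}=(f_t)_s$.

Under \eqref{norm1}, the blocks of $d\phi+\phi\w\phi$ below the diagonal
vanish identically. The others vanish if and only if
\begin{align}
d\rho\,I+\omega\w\alpha+\eta\w\theta&=0,\qquad
 3\,d\rho+\alpha\w\omega=0,\label{M1}\\
D\eta+\omega\w\beta\tp-\beta\w\omega\tp&=0,\label{M2}\\
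D\beta+\omega\w\gamma-\eta\w\alpha\tp&=0,\label{M3}\\
D\alpha+\beta\tp\w\theta&=0,\qquad D\gamma+2\,\alpha\w\beta=0.\label{M4}
\end{align}
The first three lines can be solved in turn for $\alpha,\beta,\gamma$. Write
\[
\eta_{11}=a\sigma+b\tau,\qquad \eta_{22}=c\sigma+\ell\tau .
\]
The four entries of the first equation in \eqref{M1} give
$\alpha_1=-c\sigma+(3b-k)\tau$ and $\alpha_2=(\ell+k)\sigma+a\tau$. The second
equation then reads
\[
\ell=3b-5k .
\]
By \eqref{norm2}, $\beta_1=m\tau$ for a function $m$. The off-diagonal entry of
\eqref{M2} says that $\beta_2=n\sigma$ for a function $n$, and the diagonal
entries say that
\begin{equation}\label{mn}
2m=a_t-b_s,\qquad 2n=(3b-5k)_s-c_t .
\end{equation}
The two entries of \eqref{M3} say that
\[
\gamma=\bigl(-n_t-ac+\ell(\ell+k)\bigr)\sigma
      +\bigl(-m_s+a(3b-k)+bc\bigr)\tau .
\]
Only the three entries of \eqref{M4} are left. The first is
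$(3b-k)_s+c_t=3m+n$, into which we substitute \eqref{mn}. They become
\begin{gather}
(a-c)_t=(2b+k)_s,\qquad a_s=(3b-4k)_t,\label{E1}\\
n_{tt}-m_{ss}+\bigl(a(3b-k)+bc\bigr)_s+\bigl(ac-\ell(\ell+k)\bigr)_t
 =2(cm+an).\label{E2}
\end{gather}

\begin{proposition}\label{structure}
Fix a web and a web coframe. Locally, the nondegenerate Legendrian immersions
with this asymptotic web, taken modulo $\SP$, correspond bijectively to the
solutions $(a,b,c)$ of \eqref{E1}, \eqref{E2}.
\end{proposition}

\begin{proof}
An immersion determines $\phi$ by Lemma \ref{frame}, and hence a solution.
Conversely, a solution defines by the formulas above a form $\phi$ with
$d\phi+\phi\w\phi=0$. It integrates to a symplectic frame $F$, unique modulo
$\SP$. By \eqref{phi} and \eqref{norm1}, $[e_0]$ is a Legendrian immersion with
$\Phi=3\sigma(\sigma^2-\tau^2)$, and $F$ is its normal frame.
\end{proof}

\subsection{Cubic differential $\Psi$}\label{sec23}
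Put $\omega^1=\sigma+\tau$ and $\omega^2=\sigma-\tau$. The frame used in
\cite[Section 2.1]{W}, whose forms we mark with a bar, is specified by
\begin{gather*}
\bar\omega=\begin{pmatrix}\omega^1\\ \omega^2\end{pmatrix},\qquad
\bar\theta=\begin{pmatrix}\omega^2&\omega^1+\omega^2\\
 \omega^1+\omega^2&\omega^1\end{pmatrix},\qquad
\bar\Omega=\tfrac13\bar\omega_{00}I,\\
\bar\eta_{11}\w\omega^2=\bar\eta_{22}\w\omega^1=0,\qquad
\bar\beta_1\w\omega^2=\bar\beta_2\w\omega^1,
\end{gather*}
and by definition $\Psi=\bar\omega\tp\bar\eta\,\bar\omega$. Let
$R=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Multiplication of $F$ on the right by
$\textnormal{diag}(\sqrt2,R,R,1/\sqrt2)$ turns \eqref{norm1} into the first
line of conditions, and $\eta$ into $R\eta R$. The second line is then reached
by a unique choice of $q$ and $r$ in \eqref{gauge}. Thus $\Psi$ is divisible
by $\omega^1\omega^2=\sigma^2-\tau^2$, and it is congruent modulo
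$\sigma^2+\tau^2$ to
\[
2\,\omega\tp\eta\,\omega=(\sigma^2-\tau^2)(\eta_{11}-\eta_{22})
 +(\sigma^2+\tau^2)(\eta_{11}+\eta_{22}).
\]
A cubic divisible by both quadrics is zero, so
\begin{equation}\label{Psi}
\Psi=(\sigma^2-\tau^2)\bigl((a-c)\,\sigma+(5k-2b)\,\tau\bigr).
\end{equation}

\section{$\Psi$-deformation}\label{sec3}
In this section we compare two solutions of the structure equation with the
same $\Psi$, and determine when their difference has three free parameters.

\begin{definition}
A \emph{$\Psi$-deformation} of $\x$ is a nondegenerate Legendrian immersion
$\x'$ with the same domain, the same asymptotic web and, in a common web
coframe, the same $\Psi$. An \emph{$r$ parameter family} is a holomorphic
family of $\Psi$-deformations over an open subset of $M$, indexed by an open
subset of $\C^r$, no two of which differ by an element of $\SP$.
\end{definition}

This is the notion of \cite[Section 4]{W}. The application map that appears
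there is $F'F^{-1}$, for the normal frames $F,F'$ of $\x,\x'$.

\subsection{Structure equation}\label{sec31}
By Proposition \ref{structure} and \eqref{Psi}, the $\Psi$-deformations of the
surface $(a,b,c)$ are the solutions of \eqref{E1}, \eqref{E2} of the form
\[
(a+u,\ b,\ c+u),
\]
where $u$ has weight $2$. Equations \eqref{E1} require only that $u_s=0$. By
\eqref{comm}, this implies
\begin{equation}\label{us}
u_{ts}=4ku,\qquad u_{tts}=10ku_t+4k_tu,\qquad
u_{ttts}=18ku_{tt}+14k_tu_t+4k_{tt}u .
\end{equation}
The functions $m,n$ change by $\frac12u_t,-\frac12u_t$. The difference of the
two equations \eqref{E2} is therefore
\[
-\tfrac12u_{ttt}-\tfrac12u_{tss}+(4b-k)_s\,u+\bigl((a+c)u+u^2\bigr)_t
 =2(m+n)u+(c-a)u_t .
\]
Here $u_{tss}=4k_su$ by \eqref{us}, and $m+n=2(b-k)_s$ by \eqref{mn},
\eqref{E1}. Hence the $\Psi$-deformations are exactly the solutions of
\begin{equation}\label{deform}
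u_s=0,\qquad u_{ttt}=4(a+u)u_t+2Pu,\qquad\text{where } P=a_t+c_t+k_s .
\end{equation}
Take the $s$-derivative of the second equation and use \eqref{us}. The result
is
\begin{equation}\label{obstruction}
9k\,u_{tt}-8k\,u^2+(7k_t-2a_s)\,u_t+(2k_{tt}-8ka-P_s)\,u=0 .
\end{equation}

\begin{proposition}\label{criterion}
A family of $\Psi$-deformations has at most three parameters. A three
parameter family exists if and only if
\begin{equation}\label{crit}
k=0,\qquad b_t=0,\qquad b_{ss}=0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{us} and \eqref{deform}, the triple $(u,u_t,u_{tt})$ satisfies a
first order system of ordinary differential equations along every path. Its
value at any one point $p$ thus determines $u$. For an $r$ parameter family,
this value is an injective holomorphic map from the parameter space to $\C^3$.
So $r\le3$, and the image is open if $r=3$.

In the latter case \eqref{obstruction} vanishes identically as a polynomial in
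$(u,u_t,u_{tt})$, at every $p$ in the domain of the family. This gives
$k=a_s=P_s=0$ there, and hence on $M$. When $k=0$, the derivatives commute and
\eqref{E1} gives $a_s=3b_t$, $P=2a_t-2b_s$. The conditions $k=a_s=P_s=0$ are
therefore equivalent to \eqref{crit}.

Conversely, if they hold, then $a$ and $P$ are functions of $t$ alone in flat
coordinates. Now \eqref{deform} is a third order ordinary differential
equation for $u(t)$, and its solutions form a three parameter family near any
point.
\end{proof}

\subsection{Surfaces with $\infty^3$ $\Psi$-deformations}\label{sec32}
Assume \eqref{crit}, and use flat coordinates. Then $b=\lambda s+\mu$, and
\eqref{E1} says that $a=a(t)$ and $c=a-2\lambda t+g(s)$ for some function $g$.
By \eqref{mn}, $2m=a'-\lambda$ and $2n=5\lambda-a'$. Equation \eqref{E2} reads
\[
-\tfrac12a'''+\lambda(3a+c)+bg'+a'c+a(a'-2\lambda)
 =c(a'-\lambda)+a(5\lambda-a'),
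\]
that is,
\[
(\lambda s+\mu)g'+2\lambda g=\tfrac12a'''-2aa'+2\lambda a+4\lambda^2t .
\]
One side depends only on $s$ and the other only on $t$, so both are constant.
Together with Propositions \ref{structure} and \ref{criterion}, this proves
the following.

\begin{proposition}\label{normalform}
The surfaces with a three parameter family of $\Psi$-deformations are those
given in flat coordinates by
\[
a=a(t),\qquad b=\lambda s+\mu,\qquad c=a(t)-2\lambda t+g(s),
\]
where, for constants $\lambda,\mu,\kappa$,
\begin{equation}\label{ODE}
(\lambda s+\mu)\,g'+2\lambda g=\kappa,\qquad
a'''=4aa'-4\lambda a-8\lambda^2t+2\kappa .
\end{equation}
Every solution of \eqref{ODE} occurs, and it determines the immersion up to
$\SP$.
\end{proposition}

\subsection{$D_0$-surfaces and $D$-surfaces}\label{sec33}
It remains to express this list in the terms of \cite{W} and to count it. Let
the web be flat, and use flat coordinates. The structure coefficients of
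\cite{W}, which we write in capitals, are defined in the frame of Section
\ref{sec23} by
\begin{gather*}
\bar\eta_{11}=A_1\omega^2,\qquad \bar\eta_{12}=A_2\omega^1+A_3\omega^2,\qquad
\bar\eta_{22}=A_4\omega^1,\\
\bar\beta_1=B_1\omega^1+B_2\omega^2,\qquad
\bar\beta_2=B_3\omega^1-B_1\omega^2,\qquad
\bar\gamma=C_1\omega^1+C_2\omega^2 .
\end{gather*}
A second index on a capital letter denotes the derivative
$\partial_1=\frac12(\partial_s+\partial_t)$ or
$\partial_2=\frac12(\partial_s-\partial_t)$. Put $Q=A_2^2-A_1A_4$ and
$E=C_1+2B_{11}-Q$.

\begin{definition}[{\cite[Section 4.2]{W}}]
A nondegenerate Legendrian surface with flat web is a \emph{$D_0$-surface} if
$\Psi$ is a multiple of $\Phi$. It is a \emph{$D$-surface} if $\Psi$ is not a
multiple of $\Phi$, and
\begin{gather}
A_2=A_3,\qquad A_{41}+A_{12}=4(B_1-B_2),\qquad C_1=C_2,\label{D1}\\
C_{21}=C_{11},\qquad C_{22}=C_{11}+4(A_1+A_2)B_1+2(A_4-A_1)B_2,\label{D2}\\
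dA_{41}=2E(\omega^1+\omega^2)-2B_{11}(\omega^1-\omega^2),\label{D3}\\
(A_1-A_4)E+3(B_2-B_1)(A_{41}+2B_2)=0.\label{D4}
\end{gather}
\end{definition}

\begin{lemma}\label{dictionary}
For a surface with flat web, \eqref{D1} is equivalent to $b_t=b_{ss}=0$, and
it implies \eqref{D2}--\eqref{D4}.
\end{lemma}

\begin{proof}
Both diagonal entries of $R\eta R$ equal $\frac12(\eta_{11}+\eta_{22})$, and
the off-diagonal entry is $\frac12(\eta_{11}-\eta_{22})$. The change of frame
in Section \ref{sec23} thus has $q=-\frac12(A_4,A_1)\tp$, with
\begin{equation}\label{A}
A_1=\tfrac14(a+c)-b,\qquad A_4=\tfrac14(a+c)+b,\qquad
A_2=A_3=\tfrac18(a-3c).
\end{equation}
Equations \eqref{M1}--\eqref{M4} hold for the barred forms as well. From
\eqref{M1}, \eqref{M2}, \eqref{M3} in turn,
\begin{gather*}
\bar\alpha=\bigl((A_2+A_4)\,\omega^1,\ (A_1+A_2)\,\omega^2\bigr),\\
2B_1=A_{21}-A_{22},\qquad 2B_2=-A_{11},\qquad 2B_3=-A_{42},\\
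C_1=Q-B_{11}-B_{32},\qquad C_2=Q+B_{12}-B_{21}.
\end{gather*}
Put $G=\frac1{16}(c_s-b_t)$. By \eqref{A} and \eqref{E1}, the middle line
becomes
\[
B_1=\tfrac1{16}(a-3c)_t,\qquad B_2=B_1-G,\qquad B_3=-B_1-G .
\]
Using \eqref{E1} once more, we get the first assertion:
\begin{align*}
A_{41}+A_{12}-4(B_1-B_2)&=\tfrac14(a+c)_s+b_t-4G=2b_t,\\
C_1-C_2&=-G_t=\tfrac18(b_{ss}-b_{tt}).
\end{align*}

Now assume \eqref{D1}. The second equation of \eqref{M4} is
$C_{12}=C_{21}+2(A_2+A_4)B_2-2(A_1+A_2)B_3$. Since $C_1=C_2$ and
$B_3=B_2-2B_1$, we obtain \eqref{D2}. In the notation of Proposition
\ref{normalform},
\[
B_1=\tfrac18(3\lambda-a'),\quad G=\tfrac1{16}g',\quad
E=\partial_2G=\tfrac1{32}g'',\quad A_{41}+2B_2=2\,\partial_1b=\lambda .
\]
Hence $dA_{41}=2\,dG-2\,dB_1$, which is \eqref{D3}. The left side of
\eqref{D4} equals $-\frac1{16}(bg'+2\lambda g)'$, which is zero by
\eqref{ODE}.
\end{proof}

\begin{theorem}[Wang]\label{main}
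A nondegenerate Legendrian surface in $\PP^5$ has a family of
$\Psi$-deformations with three parameters, the largest possible number, if and
only if it is a $D_0$-surface or a $D$-surface. The local moduli of a general
$D_0$-surface are given by one arbitrary function of one variable, and those
of a general $D$-surface by four constants.
\end{theorem}

\begin{proof}
When $k=0$, \eqref{Psi} shows that $\Psi$ is a multiple of $\Phi$ exactly when
$b\equiv0$. By this and Lemma \ref{dictionary}, the $D_0$-surfaces and the
$D$-surfaces are the surfaces satisfying \eqref{crit} with $b\equiv0$ and with
$b\not\equiv0$ respectively. The first statement is now Proposition
\ref{criterion}.

By Proposition \ref{normalform}, the moduli are the solutions of \eqref{ODE}
modulo the coordinate changes \eqref{affine}, which multiply $a,b,c$ by
$\varepsilon^{-2}$. (The finitely many orderings of the web do not affect the
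count.)

\texttt{Case $b\equiv0$}. Here $\lambda=\mu=\kappa=0$. The function $g(s)$ is
arbitrary, while the solution of $a'''=4aa'$ and the group \eqref{affine}
involve only finitely many constants.

\texttt{Case $b\not\equiv0$}. Near a point where $b\neq0$, the solutions of
\eqref{ODE} are freely parametrized by $\lambda,\mu,\kappa$ and the initial
values of $g,a,a',a''$. In particular a general one has $\lambda\ne0$. Scale
the coordinates and translate $s$ so that $b=s$. Moving the origin of $t$ to
$t_0$ replaces $g$ by $g-2t_0$ and $\kappa$ by $\kappa-4t_0$, so we can arrange
that $\kappa=0$. Then $g=\nu/s^2$ for a constant $\nu$, and
\begin{equation}\label{general}
b=s,\qquad c=a-2t+\frac{\nu}{s^2},\qquad a'''=4aa'-4a-8t .
\end{equation}
The coordinates are now fixed up to a cube root of unity $\varepsilon$. Up to
this finite group, the moduli are $\nu$ and the three constants of integration
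of $a$.
\end{proof}

\section{Examples}\label{sec4}
We end by identifying the equation for $a$, and by locating some special
surfaces of \cite{W} in Proposition \ref{normalform}.

\subsection{Elliptic and Painlev\'e surfaces}
For $\lambda=0$, one integration gives $a''=2a^2+2\kappa t+\text{const}$. If
$\kappa\ne0$, this is the first Painlev\'e equation up to an affine change of
variables. If $\kappa=0$, as for every $D_0$-surface, its general solution is
$a=3\wp(t-t_0)$ for a Weierstrass function $\wp$.

By \eqref{A}, the constant solutions with $b=0$, $c=-a$ have $A_1=A_4=0$ and
$A_2=A_3=a/2$. For $a=0$ and $a\ne0$ these are the coefficients of the flat
surface and of the tri-ruled surface studied in \cite[Section 5]{W}.

\subsection{General $D$-surfaces}
In \eqref{general}, the function $v=a+t$ satisfies $v'''=4vv'-4tv'-8v$. This
says that $U(X,T)=T^{-2/3}v(XT^{-1/3})$ is a self-similar solution of the
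Korteweg--de Vries equation $12U_T=U_{XXX}-4UU_X$. The solutions $a=-t$ and
$a=2t$ give $D$-surfaces with rational structure coefficients for every $\nu$.

\subsection{$(\Psi,\chi)$-deformations}
Wang also considers the quadratic differential
$\chi=\bar\beta\tp\bar\omega
=B_1\bigl((\omega^1)^2-(\omega^2)^2\bigr)-2G\,\omega^1\omega^2$.
For a surface of Proposition \ref{normalform}, a $\Psi$-deformation fixes $G$
and changes $B_1$ by $-u'/8$. It therefore preserves $\chi$ exactly when $u$ is
constant. A nonzero constant solves \eqref{deform} if and only if $P=0$, that
is, $a'=\lambda$, and then \eqref{ODE} forces $\lambda=\kappa=0$ and
$\mu g'=0$. So $a$ is constant, and either $b=0$ and $g$ is arbitrary, or
$b\ne0$ and $c$ are constant, which leaves two moduli after scaling. These are
the two classes found in \cite[Section 4.3]{W}.

\begin{thebibliography}{LM}

\bibitem[Ca]{Ca} \'E. Cartan,
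\emph{Sur la d\'eformation projective des surfaces},
Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{37} (1920), 259--356.

\bibitem[Fe]{Fe} E. V. Ferapontov,
\emph{Integrable systems in projective differential geometry},
Kyushu J. Math. \textbf{54} (2000), 183--215; arXiv:math/9903150.

\bibitem[Gr]{Gr} P. Griffiths,
\emph{On Cartan's method of Lie groups and moving frames as applied to
uniqueness and existence questions in differential geometry},
Duke Math. J. \textbf{41} (1974), 775--814.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel,
\emph{Legendrian varieties},
Asian J. Math. \textbf{11} (2007), 341--359.

\bibitem[W]{W} J. S. Wang,
\emph{Projectively deformable Legendrian surfaces},
arXiv:1107.4158 (2011).

\end{thebibliography}

\end{document}
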